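\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Reflection, rearrangement, and break-up of arbitrary clusters in a quasi-1D gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the diffractive scattering amplitudes of bound clusters in a nearly integrable quasi-1D gas with a small negative scattering length $a$. For any number of bosons or spin-1/2 fermions the leading amplitude is proportional to the matrix element of the moment of inertia, multiplied by the squared change of the third conserved charge. For bosons we evaluate it for clusters of any size, at finite collision energy, and in every exit channel. We obtain a product formula for atom-cluster reflection, a closed expression for all atom-cluster reactions, and the scattering length of any two unequal clusters, previously available numerically for up to 50 atoms per cluster. We also find the next order in $a$, which multiplies all bosonic amplitudes by one common factor.
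\end{abstract}
\maketitle

\section{Introduction}

Attractive atoms in a tight waveguide are well described by the Lieb-Liniger and Yang-Gaudin models \cite{Olshanii,LL,YG}. Spin-1/2 fermions bind into dimers. Bosons form clusters of any size \cite{McGuire}, or Bethe strings, which have recently been observed \cite{Horvath}. Integrability forbids these objects to reflect, exchange atoms, or break up. Such reactions therefore measure directly the effect of virtual transverse excitations, which for bosons generate a three-body attraction \cite{Muryshev,Sinha,Mazets}.

Petrov, Lebedev, and Walraven \cite{PLW}, building on Ref.~\cite{Mora}, calculated the reaction probabilities for three atoms. They found the laws $a^6$ for bosons and $a^8$ for fermions, and left the next bosonic order undetermined. Later work treated trimers \cite{Nishida,Guijarro,Pricoupenko}, atom-cluster scattering at zero energy \cite{Nishida}, and the effective fermionic Hamiltonian \cite{Chevy}. The most general cluster result known to us is that of Tanaka and Nishida \cite{TN}. They extracted two-cluster scattering lengths numerically from finite-volume energies, for up to 50 bosons per cluster, and found them positive. Their calculation concerns the elastic channel at threshold and uses the leading-order coupling. Break-up and rearrangement are left open.

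Here we obtain all bosonic reaction amplitudes analytically, for arbitrary cluster sizes and finite energies, through next-to-leading order in $a$. The main step, Eq.~(\ref{main}), reduces the on-shell amplitude to a one-body matrix element. It also holds for any number of fermions, at leading order.

Section~\ref{sec:model} defines the effective 1D problem, and Sec.~\ref{sec:formalism} derives the reduction. We calculate the bosonic matrix element in Sec.~\ref{sec:bosons}, the probabilities in Sec.~\ref{sec:prob}, and the correction to the coupling in Sec.~\ref{sec:nlo}. Section~\ref{sec:disc} compares with earlier work and states the limitations, and Sec.~\ref{sec:sum} summarizes.

\section{The effective one-dimensional problem}
\label{sec:model}

We set $\hbar$, the atomic mass, and the transverse frequency to one. The small parameter is $\kappa\approx|a|$, where $\kappa^2$ is the exact dimer binding energy, $\zeta(1/2,\kappa^2/2)=-\sqrt2/a$. The atom number $N$ is fixed and momenta are of order $\kappa$. The integrable Hamiltonian is
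\begin{equation}
H_0=-\frac12\sum_j\partial_j^2+c\sum_{j<k}\delta(x_j-x_k),\qquad c=-2\kappa .
\end{equation}
In each sector of fixed ordering of the coordinates, an eigenstate is a sum of plane waves whose momenta are permutations of the rapidities $\lambda_1,\dots,\lambda_N$. Inside a sector it is thus an eigenfunction of $\sum_jp_j^s$, $p_j=-i\partial_j$, with eigenvalue $Q_s=\sum_j\lambda_j^s$. A cluster of $n$ atoms with velocity $k$ carries the rapidities
\begin{equation}\label{string}
k+i\kappa(2j-n-1),\qquad j=1,\dots,n,
\end{equation}
and contributes $nk^3-\kappa^2n(n^2-1)k$ to $Q_3$. For fermions $n\le2$.

The quasi-1D two-body coupling depends on the relative energy $\epsilon$ through $2/c(\epsilon)=1/a+\zeta(1/2,1-\epsilon/2)/\sqrt2$ \cite{Olshanii,PLW}. Expanding it at $\epsilon=-\kappa^2$ and adding the three-body term, we have the perturbation
\begin{equation}\label{U}
U=-4\beta\kappa^2\sum_{j<k}\delta(x_j-x_k)(\hat\epsilon_{jk}+\kappa^2)+g_3\hat W,\qquad
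\hat W=\sum_{j<k<l}\delta(x_j-x_k)\delta(x_k-x_l),
\end{equation}
where $\beta=\zeta(3/2)/(8\sqrt2)$. The operator $\hat\epsilon_{jk}$ is the total energy minus the center-of-mass kinetic energy of the pair and minus the Hamiltonian of the other atoms. To leading order $g_3=-12\kappa^2\ln(4/3)$ \cite{PLW}. For spin-1/2 fermions $\hat W$ vanishes.

Relative to $H_0$, the two terms of $U$ are of order $\kappa^3$ and $\kappa^2$. A three-body term with two derivatives is of relative order $a^2\kappa^2$, and a four-body contact term of order $a^3\kappa$. The second Born approximation in $g_3$ is of order $\kappa^4\ln\kappa$. By this standard power counting, first-order perturbation theory in $U$ gives the amplitudes through order $\kappa^3$, provided $g_3$ is known to that order.

\section{Perturbative formalism}
\label{sec:formalism}

Let $\psi$ and $\phi$ be the initial and final eigenstates of $H_0$, with rapidities $\{\lambda\}$ and $\{\mu\}$ and zero total momentum. We write
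\begin{equation}
\Delta_s=\sum_j\lambda_j^s-\sum_j\mu_j^s,\qquad
(\phi|\chi)=\int d^Nx\,\delta(X)\,\phi^\dagger\chi ,
\end{equation}
where $X$ is the center of mass and spins are summed. With $y_j=x_j-X$ we define
\begin{equation}
T=(\phi|U\psi),\qquad W=(\phi|\hat W\psi),\qquad I=\Big(\phi\Big|\sum_jy_j^2\,\psi\Big).
\end{equation}
The distorted-wave Born amplitude is $T$ on the energy shell $\Delta_2=0$.

In each sector we integrate over the gaps between neighboring atoms with the usual adiabatic rule $\int_0^\infty y^re^{i\omega y}dy=r!/(-i\omega)^{r+1}$. Integration by parts then produces no terms at infinity. A frequency $\omega$ vanishes only if a proper subset of the initial clusters has the same atom number and momentum as a subset of the final ones. We exclude this case and call the remaining transitions connected. A cluster is the lowest state at given atom number and momentum. Hence, for two incoming clusters, every on-shell transition except forward scattering is connected. Connected matrix elements are continuous in the cluster velocities, so we may divide by $\Delta_2$ and afterwards let it tend to zero.

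Near the plane $x_j=x_k$ we use $x=x_j-x_k$, $\hat q=(p_j-p_k)/2$, and $K=(p_j+p_k)/2$. Primed operators, built from $p_j'=i\partial_j$, act on $\phi^\dagger$. Square brackets denote the jump from $x=0^-$ to $x=0^+$. The contact conditions are $[\hat q\psi]=-ic\psi$ and $[\hat q'\phi^\dagger]=ic\phi^\dagger$. For a polynomial $\sigma$ in $K$, $K'$, and $\hat q^2$ we put
\begin{equation}
\langle\sigma\rangle=\int_{\rm pl}\sigma\,\phi^\dagger\psi,\qquad
\int_{\rm pl}\equiv\sum_{j<k}\int d^Nx\,\delta(X)\delta(x_j-x_k).
\end{equation}
All derivatives are taken inside the sectors, so they generate no delta functions.

We need two Green identities. Let $\chi$ be a continuous, translation-invariant function that violates the contact condition by an amount $\xi$,
\begin{equation}
[\hat q\chi]=-ic\chi+\xi .
\end{equation}
Inside a sector $\sum_j(p_j^r-p_j'^r)\phi^\dagger\chi=-i\sum_j\partial_j(h_j\phi^\dagger\chi)$, where $h_j=(p_j^r-p_j'^r)/(p_j-p_j')$. The integral of this divergence over all sectors is $i\int_{\rm pl}[(h_j-h_k)\phi^\dagger\chi]$. For $r=2$ we have $h_j-h_k=2(\hat q+\hat q')$, and for $r=3$ we have $h_j-h_k=2(2K+K')\hat q+2(K+2K')\hat q'$. Therefore
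\begin{align}
\Big(\phi\Big|\Big\{\sum_jp_j^2-Q_2(\mu)\Big\}\chi\Big)&=2i\int_{\rm pl}\phi^\dagger\xi,\label{G2}\\
\Big(\phi\Big|\Big\{\sum_jp_j^3-Q_3(\mu)\Big\}\chi\Big)&=2i\int_{\rm pl}(2K+K')\phi^\dagger\xi.\label{G3}
\end{align}
In Eq.~(\ref{G3}) we dropped $2c\int_{\rm pl}(K-K')\phi^\dagger\chi$. It vanishes because it is the integral of a derivative, along the plane, of a continuous function. In the same way $\langle K'\rangle=\langle K\rangle$. The choice $\chi=\psi$ in Eq.~(\ref{G2}) gives the orthogonality $(\phi|\psi)=0$.

We make three further choices of $\chi$. The first and third are modeled on the boost and hard-rod generators of integrable deformations \cite{BBL,Surace,Cardy}. Operators that involve neither $x$ nor $\hat q$ preserve the contact condition. So does $\hat q^2$ acting on $\psi$, since it equals $Q_2/2-K^2-\sum_{l\ne j,k}p_l^2/2$.

(i) Take $\chi_s=\sum_jy_jp_j^s\psi$ and put $b_s=(\phi|\chi_s)$. The only part of $\chi_s$ that violates the contact condition is $x(p_j^s-p_k^s)\psi/2=x\hat q\sigma_s\psi$, where
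\begin{equation}
\sigma_1=1,\qquad\sigma_2=2K,\qquad\sigma_3=3K^2+\hat q^2 .
\end{equation}
It gives $\xi=-i[\hat q\sigma_s\psi]=-c\sigma_s\psi$. Commuting $\sum_jp_j^r$ with $\sum_jy_jp_j^s$ produces a symmetric polynomial in the momenta. This only adds a multiple of $\psi$, which is orthogonal to $\phi$. Hence
\begin{equation}\label{boost}
\Delta_2b_s=-2ic\langle\sigma_s\rangle,\qquad
\Delta_3b_s=-2ic\langle(2K+K')\sigma_s\rangle .
\end{equation}
In particular, on the energy shell
\begin{equation}\label{onshell}
\langle1\rangle=0,\qquad 3\langle K^2\rangle=-\langle\hat q^2\rangle .
\end{equation}

(ii) Take $\chi=\sum_jy_j^2\psi$, for which $\xi=0$. Equation~(\ref{G2}) gives $\Delta_2I=4ib_1$. From Eq.~(\ref{boost}), $\Delta_3b_1=-6ic\langle K\rangle$ and $\Delta_2b_2=-4ic\langle K\rangle$. It follows that $b_2=-i\Delta_3I/6$. The second of Eqs.~(\ref{boost}) with $s=2$ now reads
\begin{equation}\label{KK}
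\langle(2K+K')K\rangle=\Delta_3^2I/(24c).
\end{equation}

The quantity $\langle(K-K')K\rangle$ is again the integral of a derivative along the plane, but $K\psi$ is discontinuous there. For bosons it jumps by $-ic\psi$ when the pair passes a third atom. Each triple contains three pairs, so $\langle(K-K')K\rangle=3(i/2)(-ic)W=3cW/2$. For fermions both sides vanish, since $\phi=0$ when three atoms meet. Combining this with Eqs.~(\ref{onshell}) and (\ref{KK}), we find on the energy shell
\begin{equation}\label{master}
\langle\hat q^2\rangle+\frac{3c}{2}W=-\frac{\Delta_3^2I}{24c}.
\end{equation}

(iii) For bosons take $\chi=\sum_{j<k}{\rm sgn}(x_j-x_k)(p_j-p_k)\psi/2$. Bose symmetry gives $\hat q\psi=\mp ic\psi/2$ at $x=0^\pm$. Thus $\chi$ is continuous and $\xi=2(\hat q^2+\kappa^2)\psi$. Equation~(\ref{G2}) becomes $\Delta_2(\phi|\chi)=4i\langle\hat q^2+\kappa^2\rangle$. On the energy shell we conclude that
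\begin{equation}\label{WI}
\langle\hat q^2\rangle=0,\qquad W=-\Delta_3^2I/(144\kappa^2)\qquad\text{(bosons)}.
\end{equation}

It remains to express $T$ through these quantities. Let $Z$ be the position of the pair. On the plane $x_j=x_k$ the function $\psi$ has kinks $c|Z-x_l|\psi$. The operator $\hat\epsilon_{jk}$ contains $\partial_Z^2/4+\partial_l^2/2$ acting on these kinks, so that $\hat\epsilon_{jk}\psi=\{\hat q^2+(3c/2)\sum_l\delta(Z-x_l)\}\psi$. Consequently
\begin{equation}\label{gdef}
T=-4\beta\kappa^2\langle\hat q^2\rangle+gW,\qquad g=g_3+36\beta\kappa^3 .
\end{equation}
We use Eq.~(\ref{WI}) for bosons and Eq.~(\ref{master}) with $W=0$ for fermions. For every connected transition and every $N$ the result is
\begin{equation}\label{main}
T=\eta\,\Delta_3^2\,I,\qquad
\eta=\begin{cases}-g/(144\kappa^2)&\text{bosons},\\[2pt]-\zeta(3/2)\kappa/(96\sqrt2)&\text{fermions}.\end{cases}
\end{equation}
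For bosons $T=gW$, so the effective range only shifts the three-body coupling.

\section{Bosonic matrix elements}
\label{sec:bosons}

For $x_1<\dots<x_N$ the bosonic eigenfunctions are \cite{LL}
\begin{equation}\label{Bethe}
\psi_\lambda=\sum_{P}\prod_{j<k}f(\lambda_{Pk}-\lambda_{Pj})\,e^{i\sum_j\lambda_{Pj}x_j},\qquad f(u)=1-\frac{ic}{u}.
\end{equation}
We take $\psi=\psi_\lambda/\sqrt{N!}$ and $\phi=\psi_\mu/\sqrt{N!}$, extended symmetrically. Let us lift the restriction on the total momenta and consider the density form factor
\begin{equation}
\rho_N=\sum_j\int_{x_1<\dots<x_N}d^Nx\,\delta(x_j)\,\psi_\mu^*\psi_\lambda\equiv\Delta_1^2F .
\end{equation}
Boosting $\phi$ gives $\rho_N=\sum_j(\phi|e^{-i\Delta_1y_j}\psi)$. Since $(\phi|\psi)=0$ and $\sum_jy_j=0$, we have $I=-2F$ at $\Delta_1=0$.

Define
\begin{equation}
Y(u)=\prod_j\frac{u-\mu_j}{u-\lambda_j}=1+\sum_j\frac{R_j}{u-\lambda_j},\qquad
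R_j=\frac{\prod_l(\lambda_j-\mu_l)}{\prod_{l\ne j}\lambda_{jl}},\qquad
\Theta(u)=\frac{2c}{u^2+c^2},
\end{equation}
where $\lambda_{jl}=\lambda_j-\lambda_l$. These functions satisfy
\begin{equation}\label{sumrule}
i\{Y(u+ic)-Y(u-ic)\}=\sum_jR_j\Theta(u-\lambda_j).
\end{equation}
We will show that
\begin{equation}\label{tree}
F=\prod_{j<l}\Big(1+\frac{c^2}{\lambda_{jl}^2}\Big)\prod_jR_j^{-2}\sum_{\rm trees}\ \prod_{(jl)}R_jR_l\Theta(\lambda_{jl}),
\end{equation}
where the sum is over trees on the vertices $1,\dots,N$ and the last product is over edges. This is the infinite-line version of Slavnov's determinant \cite{Slavnov}, expanded by the matrix-tree theorem as is done for diagonal form factors in Ref.~\cite{Vu}. We prove it by the usual residue recursion in order to fix all factors.

For $N=1$ both sides equal $\Delta_1^{-2}$. For $N\ge2$ and generic real rapidities, regard $\rho_N$ as a rational function of $\mu_1$. It is bounded at infinity. It has no poles at $\mu_1=\mu_l$, because the function (\ref{Bethe}) is entire in the rapidities.

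A gap that separates the last (first) $r$ atoms from the atom at the origin contributes $i/\omega$ ($-i/\omega$). Here $\omega$ is the difference of the momenta that these atoms carry in the two states. The terms of Eq.~(\ref{Bethe}) with a given set of rapidities on these atoms sum to a constant times a product of two Bethe functions. The residue at $\omega=0$ therefore contains the overlap of two $r$-atom states with equal momenta and different energies. This overlap vanishes for $r\ge2$, so only the poles at $\mu_1=\lambda_j$ survive.

Near $\mu_1=\lambda_1$ the two ends of the line give
\begin{align}
\frac{\rho_N}{\rho_{N-1}}&\simeq\frac{i}{\lambda_1-\mu_1}\Big\{\prod_{l>1}f(\lambda_{1l})f(\mu_l-\lambda_1)-\prod_{l>1}f(\lambda_{l1})f(\lambda_1-\mu_l)\Big\}\nonumber\\
&\simeq\frac1{R_1}\prod_{l>1}\Big(1+\frac{c^2}{\lambda_{1l}^2}\Big)\sum_{l>1}R_l\Theta(\lambda_{1l}),\label{res}
\end{align}
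where we used Eq.~(\ref{sumrule}) for $N-1$ atoms. In Eq.~(\ref{tree}) the pole at $R_1=0$ comes from the trees in which vertex 1 has a single edge. Summing over the other end of that edge reproduces Eq.~(\ref{res}). By induction and symmetry in the $\lambda_j$, the function $\rho_N/\Delta_1$ has the same residues as $\Delta_1$ times the right side of Eq.~(\ref{tree}). The former is regular at $\Delta_1=0$ by orthogonality. Both vanish as $\mu_1\to\infty$, because every $R_j$ is linear in $\mu_1$. They are therefore equal.

We now continue the rapidities to the strings (\ref{string}), first at generic velocities and then by continuity (cf.\ Ref.~\cite{CC}). For neighbors in a string, $1+c^2/\lambda_{jl}^2$ vanishes while its product with $\Theta(\lambda_{jl})$ equals $1/\kappa$. Only trees containing all these edges survive, and they reduce to trees on the clusters. The pairs inside a cluster of size $n$ give the factor
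\begin{equation}
\kappa^{1-n}\prod_{d=2}^{n-1}(1-d^{-2})^{n-d}=n(2\kappa)^{1-n}.
\end{equation}
The residues on the internal edges cancel $\prod_jR_j^{-2}$, except for one factor $1/R_j$ at each end of the string. The two end residues are complex conjugate. We denote by $R_A$ the one at the top, $\lambda_A=k_A+i\kappa(n_A-1)$, of cluster $A$.

For a single cluster Eq.~(\ref{Bethe}) reduces to $n!\exp(inkX-\kappa\sum_{j<l}|x_j-x_l|)$, with squared internal norm $n^2(2\kappa)^{1-n}$. If a cluster $B$ of size $m$ is far to the right of a cluster $A$ of size $n$, the product of their wave functions has the coefficient
\begin{equation}\label{aplus}
\alpha(k)=\prod_{j\in A,\,l\in B}f(\lambda_{lj})=\prod_{l=1}^m\frac{k+i\kappa(n-m+2l)}{k-i\kappa(n-m+2l-2)},\qquad k=k_B-k_A .
\end{equation}
For the opposite order the coefficient is $\alpha^*$. The squared asymptotic amplitude of the state is thus
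\begin{equation}
\mathcal N=\prod_A\frac{n_A^2}{(2\kappa)^{n_A-1}}\prod_{A<B}\frac{(k_A-k_B)^2+\kappa^2(n_A+n_B)^2}{(k_A-k_B)^2+\kappa^2(n_A-n_B)^2}.
\end{equation}
The factors $1+c^2/\lambda_{jl}^2$ between two clusters multiply to $|\alpha|^2$. Equations~(\ref{WI}) and (\ref{tree}) then give
\begin{equation}\label{general}
W=\frac{\Delta_3^2\,\mathcal N}{72\kappa^2}\prod_A\frac1{n_A|R_A|^2}\sum_{\rm trees}\ \prod_{(AB)}w_{AB},\qquad
w_{AB}=\sum_{j\in A,\,l\in B}R_jR_l\Theta(\lambda_{jl}).
\end{equation}
The trees connect the incoming clusters. The final state is arbitrary and enters only through $\Delta_3$ and the $R_j$. For two incoming clusters the tree sum is just $w_{AB}$, which has $nm$ terms.

\section{Reaction probabilities}
\label{sec:prob}

Let two clusters collide with relative velocity $k$ and produce clusters with sizes $n_C$ and velocities $k_C$. Primes now refer to the final state. The golden rule gives
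\begin{equation}\label{dP}
dP=\frac{g^2W^2}{k\,\mathcal N\mathcal N'}(2\pi)^2\delta(\Delta_1)\delta(E-E')\prod_C\frac{n_Cdk_C}{2\pi},
\end{equation}
where each set of final clusters is counted once. For two outgoing clusters with a given direction and relative speed $k'$ this is $P=g^2W^2/(kk'\mathcal N\mathcal N')$. Equations~(\ref{general}) and (\ref{dP}) determine all reaction probabilities. We work out the principal cases.

{\it Atom-cluster reactions.} Let $N=n+1$. The atom has velocity $b=nk/N$, and $\lambda_A=-k/N+i\kappa(n-1)$. The sum in $w_{AB}$ is done by Eq.~(\ref{sumrule}) at $u=b$, with $\Theta(0)=-1/\kappa$. We get $w_{AB}=R_B^2(1-{\rm Re}\,\Xi)/\kappa$, where
\begin{equation}
\Xi=\frac{2i\kappa Y(b+2i\kappa)}{R_B}=\frac{k-i\kappa(n-1)}{k+i\kappa(n+1)}\prod_C\frac{b-k_C+i\kappa(n_C+1)}{b-k_C-i\kappa(n_C-1)} .
\end{equation}
For every exit channel, therefore,
\begin{equation}\label{atom}
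W=\frac{n!(n-1)!}{9}\,(2\kappa)^{n-4}\,\frac{\Delta_3^2\,(k^2+N^2\kappa^2)(1-{\rm Re}\,\Xi)}{\prod_{l=1}^N|\lambda_A-\mu_l|^2}.
\end{equation}

{\it Reflection.} Here $\{\mu\}=\{-\lambda\}$. With $z=k/(N\kappa)$ we find
\begin{gather}
\Delta_3=2n(n-1)\kappa^2k(1+z^2),\qquad 1-{\rm Re}\,\Xi=\frac4{(n^2-1)(1+z^2)},\nonumber\\
\prod_l|\lambda_A-\mu_l|^2=(n-1)^2\kappa^2(1+z^2)\,(2\kappa)^{2n}\prod_{l=0}^{n-1}(z^2+l^2).
\end{gather}
The reflection probability of an atom from a cluster of $n$ atoms is then
\begin{equation}\label{refl}
|r_n|^2=\left\{\frac{g\kappa\,n(n^2-1)}{18k}\,
\Big(1+\frac{k^2}{(n-1)^2\kappa^2}\Big)\prod_{l=1}^{n-1}\Big(1+\frac{k^2}{l^2(n+1)^2\kappa^2}\Big)^{-1}\right\}^2 .
\end{equation}
For $n=2$, with the leading value of $g$ and $k=\sqrt3q$, this is the bosonic result of Ref.~\cite{PLW} at collision energy $q^2$.

{\it Rearrangement.} The simplest reaction is between an atom plus a trimer, with relative velocity $k=4s$, and two dimers, with relative velocity $v$. Energy conservation gives $v^2=12s^2-4\kappa^2$. In Eq.~(\ref{atom}) we have
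\begin{gather}
\Delta_3=24s(s^2+\kappa^2),\qquad1-{\rm Re}\,\Xi=\frac{5\kappa^2}{6(s^2+\kappa^2)},\nonumber\\
\prod_l|\lambda_A-\mu_l|^2=16s^2(s^2+\kappa^2)^2(s^2+16\kappa^2),
\end{gather}
so that $W=320\kappa/(s^2+16\kappa^2)$. Summed over both directions, the probability that two dimers turn into an atom and a trimer is
\begin{equation}
P_{2+2\to1+3}=\frac{3200}{27}\,\frac{g^2\kappa^6\,v\,(4s^2+\kappa^2)}{s(s^2+\kappa^2)^2(s^2+16\kappa^2)^2}.
\end{equation}
This case can be checked without Secs.~\ref{sec:formalism} and \ref{sec:bosons}. Evaluating the functions (\ref{Bethe}) at the points $(0,0,0,x)$ gives
\begin{equation}
W=12\,{\rm Re}\int_0^\infty\!dx\,e^{-\kappa x}\Big(4\cos\frac{vx}2-\frac{16\kappa}v\sin\frac{vx}2\Big)
\frac{2(s+i\kappa)e^{3isx}+6(s-i\kappa)e^{-isx-2\kappa x}}{2s-i\kappa},
\end{equation}
and this integral equals $320\kappa/(s^2+16\kappa^2)$.

{\it Slow collisions of unequal clusters.} Let $n>m$ and $m_r=nm/(n+m)$. For reflection at $k\to0$ it is easiest to calculate $I$ directly. The ordered sector contains two plane waves in which one cluster lies entirely to the right of the other. Their coefficients $\alpha$ and $\alpha^*$ are regular at $k=0$. The rest of $\psi_\lambda$ is therefore also regular, and it decays exponentially in every gap. It contributes only $O(1)$ to $I$.

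In the two remaining terms $\sum_jy_j^2=m_rx^2+\text{(internal part)}$, where $x$ is now the distance between the cluster centers. Extending the integration down to $x=0$ changes $I$ by $O(1)$. The transmission amplitude $e^{i\theta}=\alpha/\alpha^*$ has the phase $\theta=-2h_{nm}k/\kappa+O(k^3)$, where
\begin{equation}
h_{nm}=\frac1{n-m}+\frac1{n+m}+\sum_{l=1}^{m-1}\frac2{n-m+2l}.
\end{equation}
The internal part contributes a term proportional to $\sin\theta/k=O(1)$. Hence
\begin{equation}\label{Ilow}
\frac I{\mathcal N}=2\,{\rm Re}\,e^{i\theta}\!\int_0^\infty m_rx^2e^{2im_rkx}dx+O(1)=-\frac{h_{nm}}{\kappa m_r^2k^2}+O(1).
\end{equation}
Since $\Delta_3=2\kappa^2m_r(n^2-m^2)k+O(k^3)$, the amplitude $T/\mathcal N$ tends to
\begin{equation}
g_{nm}=g\kappa\,(n^2-m^2)^2h_{nm}/36 .
\end{equation}
Slow clusters thus interact through the potential $g_{nm}\delta(x)$. As for three atoms \cite{PLW}, it must be iterated when $k\lesssim|g_{nm}|$, which gives $r=-ig_{nm}/(k+ig_{nm})$. The even scattering length is
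\begin{equation}\label{anm}
a_{nm}=-\frac1{m_rg_{nm}}=\frac{36(n+m)}{|g|\kappa\,nm\,(n^2-m^2)^2h_{nm}} .
\end{equation}

The same calculation tests the fermionic line of Eq.~(\ref{main}). The fermionic atom-dimer transmission amplitude is $(k+i\kappa)/(k-i\kappa)$, so Eq.~(\ref{Ilow}) holds up to a sign with $h_{nm}$ replaced by 1. For unit asymptotic amplitudes we get $|T|=3\beta\kappa^4$ and $|r|=\sqrt3\beta\kappa^4/q$. This agrees with Ref.~\cite{PLW}, whose constant $C$ equals $\sqrt3\beta$.

\section{Bosonic coupling at next-to-leading order}
\label{sec:nlo}

By Eq.~(\ref{gdef}), the next order of all bosonic amplitudes requires only the $\kappa^3$ term of $g_3$. It can be found from the exact three-boson equation \cite{Mora,PLW}
\begin{equation}\label{STM}
\frac{\zeta(1/2,\nu+(p^2-E)/2)}{4\pi\sqrt2}f_\nu(p)+2\sum_{\nu'}\int\frac{dp'}{2\pi}M_{\nu\nu'}\Big(E-\frac43(p^2+p'^2+pp')\Big)f_{\nu'}(p')=-\frac{f_\nu(p)}{4\pi a}.
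\end{equation}
Here $f_\nu(p)$ describes the motion of an atom relative to a pair in the transverse channel $\nu$. Performing the Laguerre integral in the kernel of Ref.~\cite{PLW}, we obtain
\begin{equation}
M_{\nu0}(E)=M_{0\nu}(E)=\int_0^\infty\frac{d\tau}{\sqrt3\pi}\frac{e^{E\tau}(3e^{-2\tau}/4)^\nu}{(1-e^{-2\tau}/4)^{\nu+1}}
=\frac1{\sqrt3\pi}\sum_{j\ge\nu}\binom j\nu\frac{3^\nu4^{-j}}{2j-E}.
\end{equation}
The term $j=0$ is the purely 1D kernel. At the argument $-4p^2/3$ it equals $u_{\rm 1D}(p)=\sqrt3/(4\pi p^2)$. We denote by $u_\nu(p)$ the sum of the terms with $j\ge1$ at the same argument.

The energy dependence of the regular part of $\zeta$ in the channel $\nu=0$ is the first term of Eq.~(\ref{U}) and has already been counted. The leading three-body term is the constant kernel $u_0(0)=\ln(4/3)/(2\sqrt3\pi)$, which corresponds to $g_3=-24\sqrt3\pi\kappa^2u_0(0)$ \cite{PLW}.

Corrections to this constant from $\nu=0$ and momenta of order $\kappa$ have relative size $\kappa^2$. Corrections of relative size $\kappa$ come from $p\sim1$ and $\nu\sim1$. There the right side of Eq.~(\ref{STM}) dominates the first term. If $\bar f=\int f_0\,dp/2\pi$ is calculated with the 1D solution, then
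\begin{equation}
f_\nu(p)\simeq8\pi\kappa\{u_\nu(p)+\delta_{\nu0}u_{\rm 1D}(p)\}\bar f .
\end{equation}
The first term is induced by the perturbation and acts back on low momenta through $u_\nu(p)$. The second is the tail of the 1D solution. It is present in both the initial and the final state, and probes the difference $u_0(p)-u_0(0)$. Together they replace $u_0(0)$ by
\begin{equation}\label{shift}
u_0(0)+8\pi\kappa\int\frac{dp}{2\pi}\Big\{\sum_{\nu\ge0}u_\nu^2(p)+2u_{\rm 1D}(p)\big(u_0(p)-u_0(0)\big)\Big\}.
\end{equation}
We integrate term by term, using $\int dt/\{2\pi(t^2+A)(t^2+B)\}=1/\{2\sqrt{AB}(\sqrt A+\sqrt B)\}$. The correction in Eq.~(\ref{shift}) equals $\kappa\{D-2\,{\rm Li}_{3/2}(1/4)\}/(\sqrt6\pi)$, where
\begin{equation}\label{D}
D=\sum_{j,l\ge1}\frac{S_{jl}}{\sqrt{jl}\,(\sqrt j+\sqrt l)},\qquad
S_{jl}=4^{-j-l}\sum_\nu\binom j\nu\binom l\nu9^\nu .
\end{equation}
The series converges, since $\sum_{l\ge0}S_{jl}=4/3$ and the weight of $S_{jl}$ is at most $(j^{-3/2}+l^{-3/2})/4$. The same bound shows that the terms with $j\gtrsim\kappa^{-2}$, where the iteration fails, affect only the next order. Adding the shift $36\beta\kappa^3$ of Eq.~(\ref{gdef}), we find
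\begin{equation}\label{g}
g=-12\kappa^2\Big\{\ln\frac43+\gamma\kappa+O(\kappa^2\ln\kappa)\Big\},\qquad
\gamma=\sqrt2\,\{D-2\,{\rm Li}_{3/2}(1/4)\}-\frac{3\zeta(3/2)}{8\sqrt2}.
\end{equation}

The size of $\gamma$ can be estimated by hand. The generating function of $S_{jl}$ is $\{1-(x+y)/4-xy/2\}^{-1}$. The terms of $D$ with $j+l\le10$ add up to $0.93$. Those with $j+l=t\gg1$ approach $(2\sqrt2/3)t^{-3/2}$ and add about $0.58$. This gives $\gamma\approx0.67$. At fixed dimer binding energy, every bosonic reaction probability therefore acquires the same factor, approximately $1+4.7\kappa$.

\section{Discussion}
\label{sec:disc}

Table~\ref{tab} compares Eq.~(\ref{anm}) with the numerical values of Ref.~\cite{TN}, which were obtained by a different method. They agree to better than one part in $10^4$. Since $h_{nm}>0$, the positivity observed there holds for all $n>m$. In particular, an atom binds weakly to a cluster of any size $n\ge2$, with binding energy
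\begin{equation}
\frac{m_rg_{n1}^2}2=\frac{g^2\kappa^2}{648}\,n^3(n+1)(n-1)^2 .
\end{equation}
The earlier Ref.~\cite{Nishida} found such a state only for $N=3$ and $N\ge39$. Our result supports Ref.~\cite{TN} on this point.

\begin{table}[h]
\caption{The coupling-independent combination $|g|\kappa a_{nm}/6$.}
\label{tab}
\begin{tabular}{ccc}
\hline
$(n,m)$ & Eq.~(\ref{anm}) & Table I of Ref.~\cite{TN}\\
\hline
$(2,1)$ & $3/4$ & $0.74997$\\
$(3,1)$ & $1/6$ & $0.166663$\\
$(3,2)$ & $3/28\approx0.107143$ & $0.10714$\\
$(4,3)$ & $15/464\approx0.0323276$ & $0.0323268$\\
$(6,4)$ & $3/808\approx0.00371287$ & $0.00371282$\\
$(50,2)$ & $6.25500\times10^{-6}$ & $6.25500\times10^{-6}$\\
\hline
\end{tabular}
\end{table}

For $n\gg1$ at fixed $z$, Eq.~(\ref{refl}) becomes $|r_n|=\pi|g|n^2(1+z^2)/(18\sinh\pi z)$. One formula thus connects the three-atom problem with reflection from a bright soliton, the process behind the friction studied in Ref.~\cite{Sinha}.

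For three bosons $W=6$ in every channel, since $\psi_\lambda(0,0,0)=3!$. Consider break-up at energy $E=q^2-\kappa^2$. The final states lie on a circle with angle $\varphi$, and $1/\mathcal N'=E^3\sin^23\varphi/\{E^3\sin^23\varphi+\kappa^2(4\kappa^2+3E)^2\}$. The angular average of this quantity is $(q-\kappa)^3/\{q(q^2+3\kappa^2)\}$, and Eq.~(\ref{dP}) gives
\begin{equation}
P_b=\frac{g^2\kappa\,(q-\kappa)^3(3q^2+\kappa^2)}{3q^2(q^2+3\kappa^2)^2}.
\end{equation}
The expression in the arXiv text of Ref.~\cite{PLW} is larger by a factor $1+q^2/(3\kappa^2)$. This appears to be a misprint, because the differential recombination rate given there agrees with our $P_b$ by detailed balance.

Equation~(\ref{main}) also implies a selection rule that has no three-atom counterpart. For $N\ge4$ a connected transition can conserve $Q_3$, and the amplitude then has at least a double zero. Two colliding dimers have $Q_3=0$. Their break-up into any mirror-symmetric set of velocities is therefore forbidden through order $\kappa^3$ in the amplitude, for both statistics. An example is a final state with one dimer at rest and two atoms moving back to back.

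Our results have the following limitations. Equations~(\ref{main}) and (\ref{general}) are exact for the first-order amplitude, whereas the passage from the waveguide to Eq.~(\ref{U}) and the remainder in Eq.~(\ref{g}) rest on power counting. The expansion is made at fixed $N$ and requires $N\kappa\ll1$. The 3D three-body parameter enters $g$ at order $a^4$, and we assume that no Efimov resonance enhances it. The associated loss to deep molecular states competes with the bosonic reactions and can exceed them \cite{PLW}. For more than three fermions we have derived the reduction (\ref{main}) and the selection rule, but have not evaluated $I$.

\section{Summary and conclusion}
\label{sec:sum}

For any number of quasi-1D bosons or spin-1/2 fermions, the leading diffractive amplitude is a known constant times $\Delta_3^2I$. For bosons, Eq.~(\ref{general}) gives it explicitly for arbitrary clusters and exit channels, and Eq.~(\ref{g}) extends it by one order in $a$. The bosonic reflection probability of Ref.~\cite{PLW} and the scattering lengths of Ref.~\cite{TN} are special cases. At fixed 1D coupling the confinement enters all bosonic amplitudes through the single constant $g$. Changing it therefore tunes the overall rate of integrability breaking and, to this accuracy, leaves the branching ratios unchanged.

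\end{document}
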